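# Precessing Binary Dynamics to All Orders from the Eikonal Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the conservative Hamiltonian of a bound binary with arbitrarily oriented spins directly from the eikonal phase $N(G)$. The result holds to all orders in Newton's constant, velocity and spin, for any mass ratio, whenever the dynamics is local in time. A scattering orbit continues through spatial infinity into an orbit of the theory with $G\to-G$. One radial cycle is therefore a product of two scattering maps, and its generator is the Baker–Campbell–Hausdorff product of $N(G)$ and $N(-G)$. We evaluate the spin$_1$-spin$_2$ terms at $\mathcal O(G^2)$ and find a conserved effective spin valid to all orders in velocity. We also show that the aligned-spin rule, which keeps the even powers of $G$, fails at $\mathcal O(G^4S^3)$, and we compute the mixed-spin correction.

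## 1 Introduction

### 1.1 Overview

Bern, Luna, Roiban, Shen and Zeng [1] derived the spin$_1$-spin$_2$ Hamiltonian of a compact binary through $\mathcal O(G^2)$ by matching amplitudes to an effective field theory. They found that the scattering observables follow from an eikonal phase much simpler than the Hamiltonian. They asked whether a Hamiltonian could share this simplicity, and whether analytic continuation connects unbound and bound motion when the spins are not aligned.

The dynamics has since been extended to higher powers of spin at $\mathcal O(G^2)$ [2], to quadratic order in spin at $\mathcal O(G^3)$ [3], and to a covariant effective-one-body form [4]. The Hamiltonians are obtained by matching order by order. The eikonal phase is now understood as the generator of the scattering map, also called the Magnusian [5]. Spinning scattering data are available to high orders in spin at one loop [6], to quartic order at two loops [7], and to lower orders at three loops [8].

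For aligned spins, matching can be avoided. The boundary-to-bound map of Kälin and Porto [9] gives the bound radial action as twice the part of the scattering action that is even in $G$; see Ref. [10] for a derivation in the variable $1/r$. This map has been extended to waveforms and tails for planar motion [11]. Gonzo and Shi [12] extended it to generic orientations for a probe in the Kerr geometry, through linear order in the probe spin. These arguments use a radial action obtained by separation of variables. To our knowledge, no such map has been given for precessing bodies of comparable mass, for which the scattering maps do not commute.

Here we construct it. We use three older ideas: generators for a single radial cycle [13], the continuation of Kepler orbits through infinity [14], and averaging over the true anomaly [15]. Post-Newtonian action variables for precessing binaries are discussed in Ref. [16].

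### 1.2 Summary of paper

Write $\mathrm{ad}\,N=\{N,\cdot\}$ and define the *cycle eikonal* by

$$
e^{\mathrm{ad}\,N_{\rm cyc}}=e^{\mathrm{ad}\,N(G)}\,e^{\mathrm{ad}\,N(-G)} .\tag{1.1}
$$

Our main result is that bound motion is governed by

$$
I_r+L=\frac{\alpha(E)}{\kappa(E)}+\frac{\mathcal N}{2\pi}.\tag{1.2}
$$

Here $I_r$ is the Kepler radial action, $L$ is the orbital angular momentum, $\alpha$ is the Newtonian coupling in Eq. (2.2), and $\kappa^2=-p_\infty^2$. The function $\mathcal N$ is $N_{\rm cyc}$ composed with the explicit canonical map in Eq. (3.9). Solving Eq. (1.2) for $E$ gives a real Hamiltonian, for every mass ratio and every eccentricity $0<e<1$.

Sec. 2 states our assumptions and Sec. 3 derives Eq. (1.2). Sec. 4 gives forms that need only finitely many post-Minkowskian coefficients and include circular orbits. Among them are the $\mathcal O(G^2)$ Hamiltonian to all orders in spin and the spin$_1$-spin$_2$ action to all orders in $G$. In Sec. 5 we insert the amplitudes of Ref. [1], find the first correction to the aligned-spin rule, and perform several checks.

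"All orders" means order by order in perturbation theory; we make no claim about convergence. The eikonal is our input, and we compute no new loop amplitudes.

## 2 Basics for spinning binaries

### 2.1 Local Hamiltonians

We use center-of-mass variables $\mathbf r,\mathbf p$ and canonical spins with $\{S_a^i,S_b^j\}=\delta_{ab}\epsilon^{ijk}S_a^k$. Let

$$
\mathbf n=\mathbf r/r,\qquad \mathbf L=\mathbf r\times\mathbf p=L\boldsymbol\ell,\qquad J=|\mathbf L+\mathbf S_1+\mathbf S_2| .
$$

With $m=m_1+m_2$, $\delta=m_1-m_2$ and $\rho=m_1m_2$, the energy and asymptotic momentum are given by $E^2=m^2+2\rho(\sigma-1)$ and $p_\infty^2=\rho^2(\sigma^2-1)/E^2$.

We assume that the dynamics is described by some Hamiltonian of the form

$$
H=\sum_{a=1,2}\sqrt{\mathbf p^2+m_a^2}+\sum\frac{G^n}{r^{n+s}}\,c(\mathbf p^2)\,\mathbb O(\mathbf n,\mathbf p,\mathbf S_1,\mathbf S_2).\tag{2.1}
$$

Each $\mathbb O$ is a monomial of degree $s$ in the spins, invariant under rotations, parity and time reversal. There are finitely many terms for each $n\ge1$ and $s\geq 0$. The coefficients $c$ are real analytic for $\mathbf p^2\ge0$. The spinless $\mathcal O(G)$ term is in isotropic gauge.

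This class contains the Hamiltonian of Ref. [1] and allows arbitrary spin-induced multipoles. It excludes tails. We need only the existence of $H$, not its coefficients.

Set $u=1/r$. Solving $H=E$ iteratively for $\mathbf p^2$ gives

$$
\mathbf p^2=p_\infty^2+2\alpha u+u^2W,\qquad \alpha=\frac{G\rho^2(2\sigma^2-1)}{E},\tag{2.2}
$$

where $W$ is a sum of terms $G^nu^{n+s-2}c(E)\,\mathbb O$ with $n+s\ge2$. Since $\mathbf p=p_r\mathbf n+u\,\mathbf L\times\mathbf n$, each term is polynomial in $u,p_r,\mathbf n,\mathbf L,\mathbf S_a$. Any fixed order in $G$ and spin involves finitely many terms, so we may treat $W$ as a polynomial.

Suppose $\mathbb O$ has $i$ factors of $\mathbf p$ and $j$ factors of $\mathbf n$. Parity makes $i+j$ even and time reversal makes $i+s$ even, so $j+s$ is even. Hence $W$ is invariant under the *mirror map*

$$
(G,u,p_r,\mathbf n)\to(-G,-u,-p_r,-\mathbf n),\tag{2.3}
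$$

which leaves $\mathbf p$, $\mathbf L$ and the spins fixed.

For bound orbits we count $G,p_\infty,u,p_r\sim\varepsilon$ at fixed $\mathbf L$ and $\mathbf S_a$. A monomial of $W$ has order $2n+s-2+i\ge2$. Thus $W=\mathcal O(\varepsilon^2)$, with finitely many terms at each order.

### 2.2 The eikonal phase

At fixed energy an asymptotic state is $X=(\hat{\mathbf p},\mathbf L,\mathbf S_1,\mathbf S_2)$, where the unit vector $\hat{\mathbf p}$ is the direction of motion. Scattering is a canonical map $\mathcal S_G$ of these states. Its generator is the eikonal phase [5]:

$$
O\circ\mathcal S_G=e^{\mathrm{ad}\,N(G)}O,\qquad N(G)=\sum_{n\ge1}G^nN_n .\tag{2.4}
$$

By dimensional analysis, the terms of $N_n$ with $s$ spins scale as $L^{1-n-s}$. The one exception is the Coulomb logarithm. This scaling fixes the additive constants in $N$ that could contribute to $N_{\rm cyc}$.

We denote the components of $\mathbf S_a$ along $(\hat{\mathbf p},\boldsymbol\ell\times\hat{\mathbf p},\boldsymbol\ell)$ by $(x_a,y_a,z_a)$, and set $w_a=x_a+iy_a$. They obey

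$$
\{L,w_a\}=iw_a,\qquad\{L,z_a\}=0,\qquad\{z_a,w_b\}\simeq-i\delta_{ab}w_a,\qquad\{\bar w_a,w_b\}\simeq2i\delta_{ab}z_a,\tag{2.5}
$$

where $\simeq$ drops terms quadratic in the spins.

## 3 Bound motion from two scattering events

### 3.1 Kepler variables

At fixed $E$, introduce $\Lambda>0$ and an angle $\phi$ by

$$
u=\frac{\alpha}{\Lambda^2}+\frac A\Lambda\cos\phi,\qquad p_r=A\sin\phi,\qquad A^2=p_\infty^2+\frac{\alpha^2}{\Lambda^2}.\tag{3.1}
$$

Then $p_r^2+\Lambda^2u^2=p_\infty^2+2\alpha u$. It follows that $\partial p_r/\partial\Lambda|_r=-\Lambda u^2/p_r$, while $\partial r/\partial\phi|_\Lambda=p_r/(\Lambda u^2)$. Hence $dp_r\wedge dr=d\phi\wedge d\Lambda$, that is, $\{\Lambda,\phi\}=1$. Both variables commute with $\mathbf n,\mathbf L,\mathbf S_a$.

After dividing by $u^2$, the mass shell (2.2) reads $\Lambda^2=L^2-W$. Equivalently,

$$
K\equiv K_0-\frac{W}{L+\Lambda}=0,\qquad K_0\equiv L-\Lambda .\tag{3.2}
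$$

The orbits are the flow lines of $K$. The flow of $K_0$ advances $\phi$ and rotates $\mathbf n$ about $\boldsymbol\ell$, both at unit rate. It has period $2\pi$.

### 3.2 Continuing through infinity

Take $p_\infty>0$ and $G$ small. Since $W$ is polynomial in $u$, the flow of $K$ is regular at $u=0$, and $\phi$ increases monotonically. In each cycle the orbit crosses the two sections

$$
\Sigma_\pm=\{u=0,\ p_r=\pm p_\infty\}.
$$

These are the outgoing and incoming states, with $\hat{\mathbf p}=\pm\mathbf n$. On them $\phi$ is a function of $\Lambda$, so $d\phi\wedge d\Lambda$ vanishes and the induced brackets are those of $X$.

The arc from $\Sigma_-$ to $\Sigma_+$ has $u>0$ and is the scattering map $\mathcal S_G$.

The arc from $\Sigma_+$ back to $\Sigma_-$ has $u<0$. Apply the mirror map to it. In Kepler variables this map is $(G,\phi,\mathbf n)\to(-G,\phi+\pi,-\mathbf n)$, which is canonical and preserves $K$. It turns the arc into a scattering orbit of the theory with coupling $-G$. It also exchanges $\Sigma_+$ and $\Sigma_-$ without changing $X$.

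The return map of $\Sigma_-$ after one cycle is therefore exactly

$$
\mathcal S_{-G}\circ\mathcal S_G .\tag{3.3}
$$

By Eq. (2.4), its generator is $N_{\rm cyc}$. No integrability has been used.

### 3.3 The Hamiltonian and its boundary value

Let $\zeta=Ae^{i\phi}$. Define $\mathcal R$ as the algebra of power series in $G$ whose coefficients are rotationally invariant polynomials in

$$
\zeta,\ \bar\zeta,\ \mathbf n,\ \mathbf L,\ \mathbf S_a,\ L^{\pm1},\ \Lambda^{\pm1},\ (L+\Lambda)^{-1},
$$

depending analytically on $p_\infty^2$. It contains $K$. It is closed under brackets, because $\{\Lambda,\zeta\}=i\zeta$ and $\{\zeta,\bar\zeta\}=2i\alpha^2/\Lambda^3$. Its elements are regular at threshold and on circular orbits, where $\zeta=0$.

At each order in $G$, an element $k\in\mathcal R$ has a finite Fourier series along the flow of $K_0$. The equation $\{g,K_0\}=k-\langle k\rangle$, where $\langle k\rangle$ is the mean, thus has a unique solution of zero mean in $\mathcal R$. Removing the oscillating part of $K$ order by order gives real $g,F\in\mathcal R$ with

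$$
e^{\mathrm{ad}\,g}K=K_0-F,\qquad\{F,K_0\}=0 .\tag{3.4}
$$

The generator $g$ is $\mathcal O(G)$ and $\mathcal O(\varepsilon^2)$.

This construction commutes with the mirror map, which is $G\to-G$ combined with half a period of the $K_0$ flow. Since $F$ is invariant under that flow, $F$ is even in $G$. In particular $F=\mathcal O(G^2)$.

In the new variables the mass shell is $\Lambda=L-F$, or

$$
p_r^2+\frac{(L-F)^2}{r^2}=p_\infty^2+\frac{2\alpha}{r}.\tag{3.5}
$$

For a bound orbit the Kepler action is $I_r=\alpha/\kappa-\Lambda$, so Eq. (3.5) says $I_r+L=\alpha/\kappa+F$. Our transformations depend on $E$. As usual, they extend to canonical transformations that shift $t$ by a bounded function, and so leave the frequencies unchanged.

To relate $F$ to scattering, consider

$$
\mathcal I=e^{-\mathrm{ad}\,g}K_0\in\mathcal R .
$$

By Eq. (3.4) this is a constant of motion, and on shell it equals $F$ in the new variables.

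For $A\neq0$, rotate $\mathbf n$ back about $\boldsymbol\ell$ by the angle $\phi$, and call the resulting variables $\tilde X$. They have the brackets of $X$ and commute with the canonical pair $(\phi,K_0)$. In these variables $F$ is independent of $\phi$, so the mass shell can be solved as

$$
K_0=\mathcal F(\tilde X),\qquad\text{and then}\qquad\frac{d\tilde X}{d\phi}=\{\mathcal F,\tilde X\}.\tag{3.6}
$$

The return map of a section of constant $\phi$ is thus generated by $2\pi\mathcal F$, which is the value of $2\pi\mathcal I$. The flow between any two sections is canonical and preserves $\mathcal I$. Hence $2\pi\mathcal I$ generates the return map on *every* section.

Comparing with Eq. (3.3), we obtain

$$
N_{\rm cyc}=2\pi\,\mathcal I\big|_{\Sigma_-}.\tag{3.7}
$$

There is no additive constant, because every term on either side scales as $L^{1-n-s}$ with $n\ge2$.

On $\Sigma_-$ we have $\zeta=-\alpha/\Lambda-ip_\infty$ and $\Lambda=\sqrt{L^2-W}$. Eq. (3.7) therefore shows that *every post-Minkowskian coefficient of $N_{\rm cyc}$ is analytic at $p_\infty=0$*. All threshold poles of the $N_n$ cancel in the product (1.1).

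### 3.4 A real Hamiltonian for every mass ratio

The function $N_{\rm cyc}$ contains odd powers of $p\equiv p_\infty$, so it is complex for bound orbits. The reason is that these orbits reach $u=0$ only at complex $\phi$. We restore reality by conjugating with a square root, as in pseudo-Hermitian quantum mechanics [17].

Let $R$ rotate $\hat{\mathbf p}$ about $\boldsymbol\ell$ by half the Rutherford angle, $\vartheta=\arctan(\alpha/pL)$. This map is canonical. Remove the Kepler deflection by writing

$$
\mathcal S_G=R\,U\,R,\qquad\mathcal S_{-G}=R^{-1}\,\bar U\,R^{-1}.\tag{3.8}
$$

The maps $U$ and $\bar U$ are $1+\mathcal O(\varepsilon^2)$, so they have unique square roots of the same form. Each order in $\varepsilon$ is an analytic function of $\alpha/pL$, whose Taylor series is the post-Minkowskian expansion. Define

$$
\mathcal N=N_{\rm cyc}\circ R^{-1}\circ\bar U^{1/2}.\tag{3.9}
$$

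This is the generator of $\bar U^{1/2}\,U\,\bar U^{1/2}$, and it is determined by $N$ alone.

Let $\Sigma_0$ be the section $\phi=\pi$, which is apastron for a bound orbit. Label its points by $(\mathbf n\times\boldsymbol\ell,\mathbf L,\mathbf S_a)$. For either sign of $p$, the section $\{u=0,\ p_r=p\}$ lies at $\phi=\pi-\arctan(p\Lambda/\alpha)$. The flow from $\Sigma_0$ to this section is a map $V(p)=1+\mathcal O(\varepsilon^2)$, followed by the Kepler rotation of $\mathbf n$ through $-\arctan(pL/\alpha)$.

Each order of $V$ is obtained by integrating powers of $\phi$ times trigonometric polynomials, with only $A$ and $L$ in denominators. It is therefore real analytic for real $p$. It also continues to $p=i\kappa$ for $\kappa<\alpha/L$, which is the range $e^2=1-\kappa^2L^2/\alpha^2>0$.

For $p>0$ we have $\arctan(pL/\alpha)=\pi/2-\vartheta$. In terms of $X$, the flows from $\Sigma_0$ to $\Sigma_+$ and $\Sigma_-$ are then $R\,V(p)$ and $R^{-1}V(-p)$. Since $\mathcal S_{-G}$ is the flow from $\Sigma_+$ to $\Sigma_-$,

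$$
\bar U=V(-p)\,V(p)^{-1}.
$$

Now set

$$
Z=\bar U^{1/2}\,V(p)=\bar U^{-1/2}\,V(-p).
$$

Reversing $p$ inverts $\bar U$ and exchanges the two expressions for $Z$. Thus $Z$ is even in $p$, and it is a real canonical map at $p=i\kappa$.

Transporting Eq. (3.7) to $\Sigma_0$ and inserting it in Eq. (3.9) gives

$$
\mathcal N=2\pi\,\mathcal I\big|_{\Sigma_0}\circ Z^{-1}.\tag{3.10}
$$

The right side is analytic in $p^2$ across threshold and real for $0<e<1$. Moreover, $\mathcal I|_{\Sigma_0}$ is related to $\mathcal F$ by a real canonical map. The space of $X$ has no first real cohomology, so these maps have generators, and their dependence on $E$ only shifts $t$ as before.

We may therefore replace $\mathcal F$ by $\mathcal N/2\pi$ in Eq. (3.6). Since $K_0=I_r+L-\alpha/\kappa$, this establishes Eq. (1.2).

## 4 Post-Minkowskian expansion

Expanding Eq. (1.1), we have

$$
N_{\rm cyc}=2G^2N_2+G^3\{N_1,N_2\}+G^4\Big(2N_4+\tfrac13\{N_1,\{N_1,N_2\}\}\Big)+\mathcal O(G^5).\tag{4.1}
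$$

### 4.1 One loop, all orders in spin

Since $F$ commutes with $K_0$, it depends on $\zeta$ and $\mathbf n$ only through the Runge–Lenz vector

$$
\mathbf A=(\mathrm{Re}\,\zeta)\,\mathbf n-(\mathrm{Im}\,\zeta)\,\boldsymbol\ell\times\mathbf n .
$$

On $\Sigma_-$ at $G=0$ we have $\Lambda=L$ and $\boldsymbol\ell\times\mathbf A=p_\infty\hat{\mathbf p}$. The leading term of Eq. (3.7) then shows that $N_2$ is polynomial in the vector $p_\infty\hat{\mathbf p}$, with coefficients analytic in $p_\infty^2$. It also gives

$$
F=\frac{G^2}{\pi}\,N_2\Big|_{p_\infty\hat{\mathbf p}\,\to\,\boldsymbol\ell\times\mathbf A}+\mathcal O(G^4).\tag{4.2}
$$

Different ways of making the substitution differ by $A^2-p_\infty^2=\mathcal O(G^2)$, and so affect only the remainder.

Thus the one-loop eikonal is itself the interaction in Eq. (3.5), with no iteration to subtract. This holds to all orders in both spins, for all masses and eccentricities.

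### 4.2 Action variables

The functions

$$
L,\qquad M_1=|\mathbf L+\mathbf S_1|-L,\qquad M_2=J-|\mathbf L+\mathbf S_1|
$$

commute and generate flows of period $2\pi$. They satisfy $M_a=z_a+\mathcal O(S^2)$. Call a function *normal* if it depends only on these and on conserved parameters such as $E$ and $S_a^2$.

A rotationally invariant function $Y$ splits into harmonics $Y_k$, with $k\in\mathbb Z^2$ and $\{M_a,Y_k\}=-ik_aY_k$. The harmonic $Y_0$ is normal. By Eq. (2.5), $Y_k$ has spin degree at least $|k_1|+|k_2|$. Parity makes $k_1+k_2$ even, so nonzero harmonics start at degree two. They obey

$$
\{Y_0,Y_k\}=i\,k\cdot\theta\;Y_k,\qquad\theta_a=-\frac{\partial Y_0}{\partial M_a}\Big|_J .\tag{4.3}
$$

For $Y=F$ or $N_{\rm cyc}$, both $Y$ and $\theta_a$ start at $\mathcal O(G^2)$. At threshold and zero spin, Eq. (5.3) below gives the leading ratio

$$
\frac{\theta_1}{\theta_2}=\frac{6m_1^2+8\rho+3m_2^2}{3m_1^2+8\rho+6m_2^2}.\tag{4.4}
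$$

This lies strictly between $1/2$ and $2$, and equals one only for $m_1=m_2$. For unequal masses, the first harmonics that can have $k\cdot\theta=0$ are therefore $\pm(5,-3)$ and $\pm(3,-5)$, at eighth order in spin. If the ratio is irrational there are none.

Up to the first such resonance, $k\cdot\theta$ is $G^2$ times an invertible series. The generator $Y_k/(ik\cdot\theta)$ then removes $Y_k$ at the cost of terms of higher spin degree. Repeating this step gives a normal form $Y^{\rm nf}$.

Applied to $F$, expanded about $\Lambda=L$, these steps preserve its regularity at threshold and at $\zeta=0$. Solving $K_0=F^{\rm nf}$ gives a real function $f(E,L,M_1,M_2)$, even in $G$ and analytic in $p_\infty^2$.

The normal form is unique. Indeed, suppose a canonical map of the kind used here relates two normal functions. By rotation and parity invariance, the parts of its generator of spin degree zero and one are normal. Normal generators leave normal functions unchanged. A nonzero harmonic $g_k$ of lowest degree would produce the term $-ik\cdot\theta\,g_k$, which is not normal, so there is no such harmonic.

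For $p_\infty>0$, the functions $f$ and $N_{\rm cyc}/2\pi$ are both $\mathcal I$, expressed on canonically related sections. Uniqueness then gives

$$
I_r+L=\frac\alpha\kappa+f,\qquad f=\frac1{2\pi}N_{\rm cyc}^{\rm nf}.\tag{4.5}
$$

This continues to bound orbits coefficient by coefficient. It holds through seventh order in spin for all unequal masses, and to all orders when the ratio (4.4) is irrational. Resonant cases are covered by Eqs. (1.2) and (4.2).

The radial period is $2\pi\,\partial_E(\alpha/\kappa+f)$. In one period, the angles conjugate to $L$ and $M_a$ advance by $2\pi(1-\partial_Lf)$ and $-2\pi\,\partial f/\partial M_a$.

### 4.3 Spin$_1$-spin$_2$ terms to all orders in $G$

The brackets in Eq. (1.1) have no normal part through quadratic order in spin. Normal terms commute with each other, their brackets with a nonzero harmonic remain in that harmonic, and the bracket of two nonzero harmonics is at least cubic. Through this order, $f$ is therefore the normal part of $[N(G)+N(-G)]/2\pi$.

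Write the terms at most linear in each spin as

$$
N=q(L)+q_1(L)z_1+q_2(L)z_2+q_{12}(L)z_1z_2+(\text{terms in }w_1w_2,\ w_1\bar w_2\text{ and their conjugates}).
$$

Replacing $z_a$ by $M_a$ adds no normal term bilinear in the two spins. For unequal masses we thus find

$$
f=\frac1\pi\Big[q+q_1M_1+q_2M_2+q_{12}M_1M_2\Big]_{\text{even in }G}+\mathcal O(S_1^2,S_2^2).\tag{4.6}
$$

In this sector, aligned-spin scattering determines the action of a precessing binary to all orders in $G$.

## 5 Explicit results and checks

### 5.1 The bilinear Hamiltonian at $\mathcal O(G^2)$

Ref. [1] gives the impulse and spin kick as $\{\chi,O\}$ plus terms quadratic in its tree-level phase $\chi_1$. With powers of $G$ stripped, $N_1=\chi_1$. The quadratic terms contain no $\pi$. By Eq. (4.2), $N_2$ is $\pi$ times a function built algebraically from the Hamiltonian of Ref. [1]. Comparing coefficients of $\pi$ therefore gives $N_2=\chi_2$, the triangle contribution.

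Set $p=p_\infty$, $h_\pm=5\sigma^2\pm2\sigma-1$ and $h_0=\sigma(5\sigma^2-3)$. Define

$$
\eta=\frac{2\rho(2\sigma-1)}{E+m},\qquad\beta=\frac{3\rho^2m(5\sigma^2-1)}{4E},\qquad\lambda=\frac{3\rho^2m\,h_-}{8E^2},
$$

$$
\Gamma=\frac{\rho^2\,[3m(E-m)h_++2\rho h_0]}{8E^2},\qquad\Delta=\frac{\rho^2(E-m)(3mEh_++2\rho h_0)}{8E^3}.\tag{5.1}
$$

Let $\bar a=(E_1E_2/E)\,a$, where the $a$ are the amplitude coefficients in Sec. 5.5 of Ref. [1]. Using $E_1/m_1=(m_1+\sigma m_2)/E$, its counterpart for body 2, and $E^2-m^2=2\rho(\sigma-1)$, they simplify to

$$
\bar a_1^{(0)}=\frac\alpha G,\qquad\bar a_1^{(1,a)}=\frac\eta2+\frac{(2\sigma+1)(E\mp\delta)}{2(\sigma+1)},\qquad\bar a_1^{(2,1)}=\eta,\qquad\bar a_2^{(0)}=\beta,
$$

$$
p^2\bar a_2^{(1,a)}=\Gamma+\lambda(E\mp\delta),\qquad p^2\bar a_2^{(2,1)}=-p^2\bar a_2^{(2,2)}=\Gamma+\Delta,\qquad p^4\bar a_2^{(2,3)}=2\Gamma .
$$

The upper sign is for body 1.

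We insert these in the phases of Sec. 7.2 of Ref. [1], with $\mathbf b=\hat{\mathbf p}\times\mathbf L/p$. To bilinear order, $J-L=z_1+z_2+\mathrm{Re}(w_1\bar w_2)/L$. The result is

$$
N_1=-\frac{2\alpha}{Gp}\ln L-\frac pL\Big[\eta(J-L)+\frac{2\sigma+1}{\sigma+1}S_{\rm eff}\Big]+\frac{p\,\eta}{L^2}\big[2z_1z_2+\mathrm{Re}(w_1w_2)\big],\tag{5.2}
$$

$$
\frac{N_2}{\pi}=\frac\beta L-\frac{\Gamma(J-L)+\lambda S_{\rm eff}}{L^2}+\frac{2(\Gamma+\Delta)z_1z_2+\Delta\,\mathrm{Re}(w_1w_2)}{L^3},\tag{5.3}
$$

where

$$
S_{\rm eff}=\boldsymbol\ell\cdot\big[(E-\delta)\mathbf S_1+(E+\delta)\mathbf S_2\big].\tag{5.4}
$$

By Eq. (4.2), the interaction $F/G^2$ is the right side of Eq. (5.3) with

$$
\mathrm{Re}(w_1w_2)\to\frac{A^2\,\mathbf S_{1\perp}\cdot\mathbf S_{2\perp}-2\,\mathbf A\cdot\mathbf S_1\;\mathbf A\cdot\mathbf S_2}{p^2}.\tag{5.5}
$$

Here $\perp$ denotes projection onto the orbital plane. Since $\Delta\propto E-m=\mathcal O(p^2)$, this is regular at threshold, as Sec. 4.1 requires.

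The term (5.5) has $k=\pm(1,1)$. It is never resonant near threshold and can be averaged away for any masses. The remaining terms commute with $S_{\rm eff}$ through bilinear order. Thus $S_{\rm eff}$ is conserved by the averaged $\mathcal O(G^2)$ dynamics at this order in spin, to all orders in velocity. At $E=m$ it reduces to the post-Newtonian effective spin of Ref. [18].

### 5.2 The first correction to the aligned-spin rule

Only the $\mathrm{Re}(w_1w_2)$ terms obstruct the commutation of $N_1$ and $N_2$ at bilinear order. From Eq. (2.5), $\{N_n,w_1w_2\}=i\Theta_nw_1w_2$ at leading order in spin, with

$$
\Theta_1=-\frac{2\rho^2m(2\sigma-1)(\sigma+1)}{pLE^2},\qquad\Theta_2=-\frac{\pi\rho^2(3m^2h_+-2\rho h_0)}{4E^2L^2}.
$$

Hence the bilinear part of the bracket is

$$
\{N_1,N_2\}=\Big[\frac{p\eta\,\Theta_2}{L^2}-\frac{\pi\Delta\,\Theta_1}{L^3}\Big]\mathrm{Im}(w_1w_2)\equiv\mathcal K\,\mathrm{Im}(w_1w_2).
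$$

Using $p^2\eta=\rho^2(E-m)(2\sigma-1)(\sigma+1)/E^2$, the terms containing $h_+$ cancel, leaving

$$
\mathcal K=\frac{\pi p\,\rho^4\,\sigma(2\sigma-1)(5\sigma^2-3)}{E^3L^4}.\tag{5.6}
$$

To find its effect on bound orbits, act on Eq. (4.1) with $e^{-G\,\mathrm{ad}\,N_1/2}$. This leaves the normal form unchanged and gives

$$
2G^2N_2+2G^4N_4+\frac{G^4}{12}\{N_1,\{N_1,N_2\}\}+\mathcal O(G^5).
$$

The aligned-spin rule would keep only the first two terms. The last shifts $2\pi f$ by its normal part, evaluated in variables where $N_2$ is normal.

Let $C_k$ be the harmonics of $\{N_1,N_2\}$ in those variables, and let $\theta_a$ be the frequencies of $N_2$. By Eq. (4.3), the nonzero harmonics of $N_1$ are $iC_k/(k\cdot\theta)$. At leading order in spin, the normal part of the double bracket is then

$$
\sum_{k\ne0}\frac{\{C_{-k},C_k\}}{i\,k\cdot\theta}.
$$

The harmonics $(\pm2,0)$ and $(0,\pm2)$ contribute only to $S_1^3$ and $S_2^3$. The harmonics $\pm(1,-1)$ are absent at quadratic order. For $\pm(1,1)$ we use $k\cdot\theta=\pm\Theta_2$ and

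$$
\{\bar w_1\bar w_2,w_1w_2\}\simeq2i\big(z_1|w_2|^2+z_2|w_1|^2\big),
$$

now dropping quartic terms. They contribute $\mathcal K^2(z_1|w_2|^2+z_2|w_1|^2)/\Theta_2$. The mixed-spin terms missed by the aligned-spin rule are therefore

$$
\delta f=-\frac{G^4p_\infty^2\,\rho^6(2\sigma-1)^2h_0^2}{6E^4L^6\,(3m^2h_+-2\rho h_0)}\Big[M_1(S_2^2-M_2^2)+M_2(S_1^2-M_1^2)\Big].\tag{5.7}
$$

This is exact in velocity and independent of the spin-induced multipoles. It vanishes for aligned spins. Since the normal form is unique, no canonical transformation of the kind in Sec. 4.2 removes it. Together with Sec. 4.3, this shows that $\mathcal O(G^4S^3)$ is the lowest order at which the rule fails.

### 5.3 Checks

For aligned spins the brackets in Eq. (1.1) vanish, and Eq. (1.2) reduces to the map of Ref. [9].

At threshold, $\beta=3\rho^2$ gives the periastron advance $6\pi G^2\rho^2/L^2$. Also $\Gamma=\rho^3/2m^2$ and $\Delta=0$, so the spin$_1$-spin$_2$ term of $F$ is

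$$
-\frac{G^2\rho^3}{2m^2L^3}\big(\mathbf S_{1\perp}\cdot\mathbf S_{2\perp}-2z_1z_2\big).
$$

This equals $-\frac1{2\pi}\oint dt\,G\,(3\,\mathbf n\cdot\mathbf S_1\,\mathbf n\cdot\mathbf S_2-\mathbf S_1\cdot\mathbf S_2)/r^3$ on a Kepler ellipse, as it should.

For a test spin in the Schwarzschild geometry, parallel transport [19] rotates the spin relative to the radial frame by

$$
\psi=\sigma\oint\frac{dy}{(1+y^2)\sqrt{\sigma^2-(1-2G\rho y/L)(1+y^2)}}=2\pi\Big(1+\frac{3\sigma G^2\rho^2}{2L^2}+\dots\Big)
$$

per radial period. The second-order term follows from the residue at infinity. Eq. (5.3) gives $\psi/2\pi=1+G^2[\beta-\Gamma-\lambda(E-\delta)]/L^2$. For $m_1\ll m_2$ the bracket tends to $3\sigma\rho^2/2$, in agreement at all velocities.

Finally, the two terms in $\mathcal K$ each scale as $m_1^4$ in the probe limit, while Eq. (5.6) scales as $m_1^5$. This cancellation agrees with the asymptotic integrability of probes found in Ref. [20], which also observed that it is lost at spin$_1$-spin$_2$ order for comparable masses.

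## 6 Conclusions

We have expressed the Hamiltonian of a bound precessing binary in terms of the eikonal phase, to all orders in $G$ and in spin. This answers, for local dynamics, the question in Ref. [1] about continuation to bound motion with generic spins. At one loop the interaction is the eikonal itself. At higher orders the noncommutativity of the attractive and repulsive scattering maps produces new terms, beginning with Eq. (5.7) in the mixed-spin sector.

There are three limitations. First, the result is designed for bound orbits: the transformation to Eq. (3.5) does not reduce to the identity at infinity, so scattering observables should still be computed from $N$. Second, the action (4.5) at order $\varepsilon^{2j}$ uses the eikonal through $\mathcal O(G^{2j})$. As in the aligned case [9], threshold values not yet known from amplitudes must be supplied by a lower-order Hamiltonian. Third, tails, which enter at $\mathcal O(G^4)$, lie outside Eq. (2.1). Combining Eq. (1.1) with the nonlocal correction of Ref. [11] remains open.
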